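# Polynomial measures for every kind of multipartite entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In pure three-qubit states, bipartite, W- and GHZ-entanglement have faithful and ordered polynomial measures. We extend this to any number of subsystems of any finite dimensions. Every SLOCC-invariant algebraic variety, in particular the closure of every SLOCC class, is the exact zero set of a polynomial entanglement measure, and the measures of finitely many varieties can be ordered according to inclusion. We also show that every continuous entanglement monotone is a uniform limit of polynomial ones. Polynomial measures therefore determine the optimal LOCC conversion probability between any two SLOCC-equivalent pure states.

## 1 Introduction

Much of what is known about three-qubit entanglement is expressed by polynomials. The *three-tangle* $\tau$ arose from the monogamy of the *concurrence* $c_{a|bc}$ [1], and it separates the two genuinely entangled classes, W and GHZ, under *stochastic local operations and classical communication* (SLOCC) [2]. The remaining classes are recognized by the vanishing of further covariants [3]. Recently Szalay [4] proved that the norm $\omega$ of the cubic covariant is an *entanglement monotone*, and that

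$$0\le\tau\le\omega\le c_{a|bc}\le1. \tag{1}$$

Each level of the three-qubit classification thus has a *faithful* polynomial measure, and a stronger kind of entanglement has a smaller measure. That work remarks that the construction seems to have no straightforward extension to other systems, and it asks about the operational meaning of the measures.

For general systems, several parts of this picture are available separately. Special linear invariants give monotones [5,6], but all of these vanish on the whole null cone, so they cannot resolve W-like classes. Covariants and secant varieties resolve more [7,8], but their defining polynomials need not give monotones. Oreshkov and Brun [9] turned a three-qubit invariant into a monotone by adding a multiple of a purity. Gadde, Jain and Kulkarni [10] obtained a large family of monotones from graph invariants. These constructions do not allow the zero set to be prescribed. Geometric measures [11] can be adapted to any zero set, but they are defined by an optimization.

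The situation is similar for *completeness*. The optimal conversion probability by LOCC is the smallest ratio of the values of *all* monotones [12]. Concrete complete families are known for bipartite states [13] and for generic multipartite states [14], and a complete hierarchy of no-go criteria was recently given for bipartite pure-to-mixed conversions [15]. The polynomial monotones of [10] give upper bounds on the probability.

Here we show that polynomial measures suffice for both purposes, in every finite-dimensional system and with no genericity assumption. They detect every closed family of SLOCC classes, they can be ordered as in (1), and they approximate every continuous monotone. To our knowledge, neither the existence result nor the approximation result was known in this generality.

## 2 Preliminaries

Let $\mathcal H=\mathcal H_1\otimes\dots\otimes\mathcal H_N$, with $d_a:=\dim\mathcal H_a$ and $D:=\dim\mathcal H$. The state vectors form the unit sphere $\mathcal S$, and $\rho_a$ is the reduced state of subsystem $a$. We write LU, LSL and LGL for the local unitary, special linear and general linear groups. The SLOCC classes are the LGL-orbits [2].

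A function $f:\mathcal S\to\mathbb R$ is an *entanglement monotone* if

$$\sum_\mu p_\mu f\bigl(A_\mu\psi/\sqrt{p_\mu}\bigr)\le f(\psi),\qquad p_\mu:=\|A_\mu\psi\|^2, \tag{2}$$

whenever the operators $A_\mu$ act on one subsystem and $\sum_\mu A_\mu^\dagger A_\mu=I$. Terms with $p_\mu=0$ are omitted. Monotones are LU-invariant, and by Jensen's inequality an increasing concave function of several monotones is a monotone. A *protocol* is a finite sequence of such measurements, each chosen according to the earlier outcomes.

Let $\mathcal P$ be the set of functions on $\mathcal S$ of the form

$$G(\psi)=\langle\psi^{\otimes k}|\Pi|\psi^{\otimes k}\rangle, \tag{3}$$

where $\Pi\ge0$ commutes with $U^{\otimes k}$ for all $U\in\mathrm{LU}$. We call $k$ the *order*. These functions are the squared norms of polynomial covariants $\Pi^{1/2}\psi^{\otimes k}$.

The set $\mathcal P$ is closed under products, and also under nonnegative linear combinations, since $\Pi$ can be padded with identities. It contains the elementary symmetric polynomials $e_j(\rho_a)$ of the eigenvalues of $\rho_a$, for which $\Pi$ antisymmetrizes $j$ copies of $\mathcal H_a$. Note that $e_1(\rho_a)=1$, and $e_j(\rho_a)=0$ for $j>d_a$.

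A *polynomial measure* is an entanglement monotone of the form $P^\alpha$, with $P\in\mathcal P$ and rational $\alpha>0$. The three measures in (1) are of this form with $\alpha=1/2$.

A *SLOCC variety* is an LGL-invariant set $X\subsetneq\mathcal H$ defined by the vanishing of homogeneous holomorphic polynomials. Being closed, it is also invariant under singular local operators. Examples are the closures of non-dense SLOCC classes, the sets of bounded border rank or bounded local ranks (when they are proper subsets), and finite unions and intersections of these.

The zero set of a nonzero $G\in\mathcal P$ is a SLOCC variety, because it is algebraic and LU is Zariski dense in LGL. Conversely, every SLOCC variety $X$ arises in this way. Choose $k$ such that $X$ is cut out by forms of degree $k$, and let $\Pi$ project onto the orthogonal complement of the span of $\{\phi^{\otimes k}:\phi\in X\}$.

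Let $p_\varepsilon(\psi\to\phi)$ be the supremum, over protocols applied to $\psi$, of the probability that the output is within distance $\varepsilon$ of $\phi$, and let

$$p(\psi\to\phi):=\lim_{\varepsilon\to0}p_\varepsilon(\psi\to\phi). \tag{4}$$

Finally, we recall what we need for three qubits [3,4]. We have $\tau=4|\mathrm{Det}\,\psi|$, with Cayley's hyperdeterminant, and $\omega=2\|T(\psi)\|$. Here

$$T(\psi)^{ijk}=-\sum\epsilon_{ll'}\epsilon_{mm'}\epsilon_{nn'}\psi^{imn}\psi^{lm'n'}\psi^{l'jk},$$

and $\epsilon$ is antisymmetric with $\epsilon_{01}=1$. For $A=A_1\otimes A_2\otimes A_3$,

$$T(A\psi)=\Bigl(\prod_a\det A_a\Bigr)AT(\psi),\qquad \tau(A\psi)=\Bigl(\prod_a|\det A_a|^2\Bigr)\tau(\psi). \tag{5}$$

## 3 Results and discussion

We state five results, which are proved in the Appendix. The first four hold for all $N$ and all finite $d_1,\dots,d_N$.

**(i) Faithfulness.** *Every SLOCC variety $X$ is the exact zero set of a polynomial measure. More precisely, for every $G\in\mathcal P$ with zero set $X$ there are $W\in\mathcal P$, positive outside $X$, and $\alpha>0$ such that $(GW)^\alpha$ is an entanglement monotone.*

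**(ii) Density.** *Every continuous entanglement monotone $f\ge0$ is a uniform limit on $\mathcal S$ of strictly positive entanglement monotones belonging to $\mathcal P$.*

**(iii) Entanglement ordering.** *Any distinct SLOCC varieties $X_1,\dots,X_m$ have polynomial measures $E_1,\dots,E_m$, with exactly these zero sets, such that*

$$E_j\le E_i\ \text{on }\mathcal S\quad\Longleftrightarrow\quad X_i\subseteq X_j. \tag{6}$$

*Moreover, let $f_i\ge0$ be continuous monotones vanishing on $X_i$, with $f_j\le f_i$ whenever $X_i\subseteq X_j$. Then the $E_i$ can be chosen uniformly as close to the $f_i$ as desired.*

**(iv) Completeness.** *For all $\psi,\phi\in\mathcal S$,*

$$p(\psi\to\phi)=\inf_E\frac{E(\psi)}{E(\phi)}, \tag{7}$$

*where $E$ runs over the polynomial measures with $E(\phi)>0$. If $\psi$ and $\phi$ are SLOCC-equivalent, this is also the supremum of the probabilities of exact conversion.*

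**(v) Explicit measures and optimal exponents.**

- (a) *For every $G\in\mathcal P$ of order $k\ge1$, the function $\bigl(G\prod_a(\det\rho_a)^{k^2}\bigr)^\alpha$ is a monotone for $\alpha=1/(1+k^3\sum_ad_a)$.*
- (b) *For any number of qubits, let $F:\mathcal H\to\mathcal H$ be a homogeneous polynomial map of degree $k\geq1$ commuting with LSL. Then $\|F(\psi)\|^{4/(k+1)}$ is a monotone.*
- (c) *For three qubits and $\alpha>0$, $\omega^\alpha$ is a monotone if and only if $\alpha\le1$. Also, $\tau^{2/3}\le\omega$, and the exponent $2/3$ cannot be lowered.*

Let us first compare these with the three-qubit case. The zero sets of $c_{a|bc}$, $\omega$ and $\tau$ are, respectively, the closure of the class $a|bc$, the union of these three closures, and the closure of class W. They form an increasing chain, and (1) is an instance of (6).

Results (i) and (iii) give the same structure in every system. For instance, there is a decreasing chain of polynomial measures whose $r$-th member vanishes exactly on the states of border rank at most $r$. Two states are SLOCC-equivalent if and only if the same polynomial measures vanish on them, since an orbit is determined by its closure.

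The factor $W$ in (i) cannot be omitted in general. For three qubits, consider the squared norm of one of the quadratic covariants,

$$G=\tfrac12\bigl(c_{2|13}^2+c_{3|12}^2-c_{1|23}^2\bigr).$$

It equals $1/2$ on the GHZ state. Measuring the first qubit in the basis $|\pm\rangle$ leaves a Bell pair with certainty, and then $G=1$. So no positive power of $G$ is a monotone.

The difficulty in (i) is to repair such a failure *without changing the zero set*. An added linear entropy, as in [9], removes zeros, and the determinants in (v)(a) create new ones. The formula in (v)(a) is therefore faithful only if $X$ already contains all states with a singular marginal. The general proof proceeds by induction on the local ranks.

An ordering by itself can be produced just by rescaling and multiplying measures, so the second part of (iii) is important. We may take for $f_i$ the squared distance from $X_i$, which is the geometric measure with respect to $X_i$. It is a monotone because $A_\mu X_i\subseteq X_i$ and $\sum_\mu\|A_\mu(\psi-\phi)\|^2=\|\psi-\phi\|^2$. The ordered polynomial measures can thus follow the geometry of the classes to any precision.

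Result (iv) gives an operational meaning to the polynomial measures as a family. Whenever $p(\psi\to\phi)<q$, a single polynomial evaluated at the two states certifies this. By (3), its value is the expectation of an observable on finitely many copies. Circuits measuring such invariants are described in [16].

The monotonicity theorem of [4] is the case $k=3$, $F=T$ of (v)(b). Part (c) shows that the exponent in (b) is optimal in that case, and it strengthens the bound $\tau\le\omega$ in (1). The joint range of the three-qubit invariants was determined in [17], so the inequality $\tau^{2/3}\le\omega$ is implicit there. We include a short direct proof.

## 4 Summary and remarks

The existence of faithful and ordered polynomial measures is a general feature of finite-dimensional multipartite systems. These measures also approximate every continuous monotone, so they determine the conversion probabilities (4).

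Results (i) and (iii) carry over to mixed states by the convex roof construction, which preserves monotonicity [12,18] and inequalities. The roof of a continuous measure with zero set $X$ vanishes exactly on the mixtures of states from $X$. It is, of course, no longer a polynomial.

The general construction gives polynomials of very high degree, and we make no claim about efficiency. What remains special about three qubits is that the lowest covariants already work. The smallest order needed for a given variety and the rate of convergence in (7) are open. So is the operational meaning of $\omega$ alone, which (7) does not address.

## Appendix A: Proofs

Matrix norms are Hilbert–Schmidt norms unless stated otherwise. The letter $C$ denotes positive constants, which may change from line to line. They may depend on the dimensions and on the polynomials under consideration, but never on the state or the measurement.

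### A.1 Weak measurements

A *probe* consists of $\psi\in\mathcal S$, a subsystem $b$, and a Hermitian $H$ on $\mathcal H_b$ with $\langle\psi|H|\psi\rangle=0$. It defines the curve $\psi_t:=(I+tH)^{1/2}\psi$ in $\mathcal S$. Primes denote derivatives along this curve at $t=0$.

**The differential criterion.** The following is a form of the criterion of [9]. Let $f$ be continuous and LU-invariant, zero on a SLOCC variety $X$ (possibly $X=\{0\}$), and smooth on $\mathcal S\setminus X$. Then

$$f\text{ is a monotone}\iff f''\le0\text{ for all probes with }\psi\notin X. \tag{8}$$

Necessity follows from the measurement $((I\pm tH)/2)^{1/2}$.

For sufficiency we may assume $\psi\notin X$, since otherwise all outputs lie in $X$. Consider $\Omega\mapsto f(\Omega^{1/2}\psi)$ on the convex set of operators $\Omega\ge0$ on $\mathcal H_b$ with $\langle\psi|\Omega|\psi\rangle=1$. For $\Omega>0$ and a direction $\Xi$ in this set, $(\Omega+t\Xi)^{1/2}$ equals $(I+tH)^{1/2}\Omega^{1/2}$ up to a unitary on the left, where $H=\Omega^{-1/2}\Xi\Omega^{-1/2}$. The function is therefore concave for $\Omega>0$, and by continuity on the whole set.

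Now apply Jensen's inequality to $\Omega_\mu=A_\mu^\dagger A_\mu/p_\mu$ with weights $p_\mu>0$. The mean of these operators fixes $\psi$, so the polar decomposition of $A_\mu$ gives (2).

For $V>0$, define

$$\Lambda(V):=-(\log V)''=(V'/V)^2-V''/V.$$

This is additive under products, and for $\alpha>0$,

$$(V^\alpha)''\le0\iff\alpha(V'/V)^2\le\Lambda(V). \tag{9}$$

**The marginals.** Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\rho_b$. We write the traceless operator $Y:=\rho_b^{1/2}H\rho_b^{1/2}$ in the corresponding eigenbasis.

The marginal $\sigma:=\operatorname{tr}_b|\psi\rangle\langle\psi|$ changes along the curve as $\sigma+tZ$, where $Z$ is the transpose of $Y$ in the Schmidt basis. For every $a$, the marginal $\rho_a(\psi_t)$ has the spectrum of an affine family $\rho_a+tY_a$. Here $Y_b=Y$, and for $a\ne b$ the operator $Y_a$ is a partial trace of $Z$. For $\delta>0$, put

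$$\Gamma(\delta):=\sum_{i,j}\frac{|Y_{ij}|^2}{(\lambda_i+\delta)(\lambda_j+\delta)}.$$

This is nonincreasing in $\delta$, and

$$\Gamma(\theta\delta)\le\theta^{-2}\Gamma(\delta)\quad(0<\theta\le1),\qquad\|Y\|^2\le4\Gamma(\delta)\quad(\delta\le1). \tag{10}$$

**Derivatives of elements of $\mathcal P$.** Let $\mathcal K:=\bigotimes_{a\ne b}\mathcal H_a$. Every $G$ in (3) can be written as

$$G(\psi)=\operatorname{tr}(\Pi_b\sigma^{\otimes k}),\qquad0\le\Pi_b\le\|\Pi\|_{\rm op}I. \tag{11}$$

Indeed, Schur–Weyl duality gives $\mathrm{Sym}^k(\mathcal H_b\otimes\mathcal K)=\bigoplus_\pi S_\pi(\mathcal H_b)\otimes S_\pi(\mathcal K)$, summed over the partitions $\pi$ of $k$. By Schur's lemma, the compression of $\Pi$ to this space is $\bigoplus_\pi I\otimes\Pi_\pi$. We take $\Pi_b:=\bigoplus_\pi\Pi_\pi\otimes I$ on $\mathcal K^{\otimes k}=\bigoplus_\pi S_\pi(\mathcal K)\otimes[\pi]$, setting $\Pi_\pi=0$ if $S_\pi(\mathcal H_b)=0$.

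Let $\sigma_\delta:=\sigma+\delta I$. Conjugation by $\sigma_\delta^{-1/2}$ sends $\sigma$ to a contraction, and $Z$ to an operator of norm $\Gamma(\delta)^{1/2}$. Hence a tensor product of $j$ factors $Z$ and $k-j$ factors $\sigma$ lies between $\pm\Gamma(\delta)^{j/2}\sigma_\delta^{\otimes k}$. For $\delta$ in a bounded interval we also have $\operatorname{tr}(\Pi_b\sigma_\delta^{\otimes k})\le G+C\delta$. Differentiating (11) gives

$$|G'|\le C(G+\delta)\Gamma(\delta)^{1/2},\qquad|G''|\le C(G+\delta)\Gamma(\delta). \tag{12}$$

If $\rho_b$ is invertible, the same argument with $\delta=0$, on the support of $\sigma$, gives

$$|G''|\le k(k-1)\,G\,\|H\|^2. \tag{13}$$

### A.2 Faithfulness

Fix $G\in\mathcal P$ with zero set $X$. In this subsection all probes have $\psi\notin X$, and $\mathcal P_X$ is the set of elements of $\mathcal P$ that are positive outside $X$. We use three terms.

- $W\in\mathcal P_X$ is *good* if $(W'/W)^2\le C\Lambda(W)$ for all probes.
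- A nonnegative function of the probe is *controlled* if it is bounded above by $\Lambda(W)$ for some good $W$.
- $Q\in\mathcal P_X$ is *tame* if $(Q'/Q)^2+|Q''/Q|$ is controlled.

Products of good polynomials are good, so sums and constant multiples of controlled functions are controlled. Products of tame polynomials are then tame. Positive constants are both good and tame.

**Step 1: absorption.** Suppose that $V\in\mathcal P_X$ and a nonnegative function $\Phi$ of the probe satisfy

$$(V'/V)^2\le C\Phi,\qquad\Lambda(V)\ge\Phi-\Theta, \tag{14}$$

where $\Theta\le\Lambda(W)$ for a good $W$. Then $\Lambda(VW^2)\ge\Phi+\Lambda(W)$. Hence $VW^2$ is good and $\Phi$ is controlled.

It is therefore enough to prove that *$G$ is tame*. In that case (14) holds with $V=G$, $\Phi=(G'/G)^2$ and $\Theta=|G''/G|$. So $GW^2$ is good for a suitable $W$, and its zero set is exactly $X$. A small positive power of it is a monotone by (8) and (9), which is (i).

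**Step 2: $Q\in\mathcal P_X$ is tame if and only if $\Gamma(Q)$ is controlled.** Here $\Gamma(Q)$ means $\Gamma(\delta)$ at $\delta=Q(\psi)$. The "if" part is (12).

For the converse, let $V:=\prod_a\det(\rho_a+QI)$. It belongs to $\mathcal P_X$, since $\det(\rho_a+QI)=\sum_je_j(\rho_a)Q^{d_a-j}$. With

$$M_a:=(\rho_a+QI)^{-1/2}(Y_a+Q'I)(\rho_a+QI)^{-1/2}$$

we have $V'/V=\sum_a\operatorname{tr}M_a$, and

$$\Lambda(V)=\sum_a\|M_a\|^2-Q''\sum_a\operatorname{tr}(\rho_a+QI)^{-1}\ge\sum_a\|M_a\|^2-C|Q''/Q|.$$

By Step 1, $\sum_a\|M_a\|^2$ is controlled. Then so is $\Gamma(Q)\le2\|M_b\|^2+2d_b(Q'/Q)^2$.

Together with (10), this gives the comparison rule

$$Q\text{ tame},\quad R\in\mathcal P_X,\quad Q\le CR\quad\Longrightarrow\quad R\text{ tame}. \tag{15}$$

**Step 3: an estimate near states of lower rank.** Let $1\le r\le d_b$, and put

$$x:=e_{r+1}(\rho_b),\qquad y:=e_r(\rho_b),\qquad\Delta:=\sum_{\max(i,j)>r}|Y_{ij}|^2.$$

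We claim that

$$y^3\Delta\le C\bigl(|x''|+\|Y\|\,|x'|+x\|Y\|^2\bigr). \tag{16}$$

We may assume $r<d_b$ and $y>0$, since otherwise the left side is zero. For $\ell:=\lambda_1\cdots\lambda_r$ we have $\ell\le1$, $y\le C\ell$ and $\ell\lambda_{r+1}\le x$.

Let $\rho^0$ be $\rho_b$ with the eigenvalues after the $r$-th set to zero, and let $\xi(t):=e_{r+1}(\rho^0+tY)$. Since $e_{r+1}$ is a polynomial,

$$|\xi'-x'|\le C\lambda_{r+1}\|Y\|,\qquad|\xi''-x''|\le C\lambda_{r+1}\|Y\|^2.$$

Put $\eta:=\sum_{l>r}Y_{ll}$. Expanding the principal minors gives $\xi'=\ell\eta$ and

$$\xi''=\sum_{i\le r}\frac{\ell}{\lambda_i}\Bigl(2Y_{ii}\eta+\eta^2-2\sum_{l>r}|Y_{il}|^2-\sum_{l,m>r}|Y_{lm}|^2\Bigr).$$

As $\ell\le\ell/\lambda_i\le1$, it follows that $\ell\Delta\le|\xi''|+C\|Y\||\eta|$. Hence

$$\ell^2\Delta\le|\xi''|+C\|Y\||\xi'|\le|x''|+C\|Y\||x'|+C\lambda_{r+1}\|Y\|^2.$$

Multiplying by $\ell$ gives (16).

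**Step 4: induction on the local ranks.** For $\mathbf r=(r_1,\dots,r_N)$ with $0\le r_a\le d_a$, let

$$G_{\mathbf r}:=G+\sum_ae_{r_a+1}(\rho_a)\in\mathcal P_X.$$

We show by induction on $\sum_ar_a$ that $G_{\mathbf r}$ is tame. The case $r_a=d_a$ for all $a$ is the required statement for $G$.

If some $r_a=0$, then $G_{\mathbf r}\ge1$ and (15) applies. Otherwise, put

$$x_a:=e_{r_a+1}(\rho_a),\qquad y_a:=e_{r_a}(\rho_a),\qquad B:=\theta\prod_aG_{\mathbf r-\mathbf 1_a},$$

where $\mathbf 1_a$ is the $a$-th unit vector. Since $G_{\mathbf r-\mathbf 1_a}\le G_{\mathbf r}+y_a$, we can fix the constant $\theta>0$ so that

$$B\le1,\qquad2B\le G_{\mathbf r}+y_a\quad\text{for all }a. \tag{17}$$

By the induction hypothesis $B$ is tame, and so is $B^5$. By Step 2, $\Gamma(B^5)$ is controlled. Note also that $\Gamma(B)\le\Gamma(B^5)$.

For a number $0<\varepsilon\le1$ to be chosen later, define

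$$x_0:=\varepsilon B^3G^2,\qquad Q:=\sum_{a=0}^Nx_a,\qquad V:=\prod_{a=0}^N(Q+x_a).$$

From now on $C$ is independent of $\varepsilon$, while $C_\varepsilon$ may depend on it. We have $Q,V\in\mathcal P_X$ and

$$\varepsilon B^3G_{\mathbf r}^2\le CQ,\qquad Q\le CG_{\mathbf r}. \tag{18}$$

By (15), it suffices to show that $Q$ is tame. Let

$$J:=\sum_{a=0}^N\Bigl(\frac{x_a'}Q\Bigr)^2,\qquad K:=\sum_{a=0}^N\frac{|x_a''|}Q,\qquad K_+:=\sum_{a=0}^N\frac{\max(x_a'',0)}Q.$$

Clearly $(V'/V)^2\le CJ$. Differentiating twice gives

$$\Lambda(V)=\sum_{a=0}^N\Bigl(\frac{Q'+x_a'}{Q+x_a}\Bigr)^2-\sum_{a=0}^Nw_a\frac{x_a''}Q,\qquad w_a:=\frac Q{Q+x_a}+\sum_{j=0}^N\frac Q{Q+x_j}.$$

Here $Q\le Q+x_a\le2Q$, so $1\le w_a\le N+2$. Also, $\sum_a(Q'+x_a')^2=(N+3)Q'^2+\sum_ax_a'^2$. Therefore

$$\Lambda(V)\ge J/4+K-(N+3)K_+.$$

We prove below that, for small enough $\varepsilon$,

$$(N+3)K_+\le(J+K)/8+C_\varepsilon\Gamma(B^5). \tag{19}$$

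Then (14) holds with $\Phi=(J+K)/8$. So $J+K$ is controlled and $Q$ is tame, which completes the induction. To prove (19), we distinguish two cases according to the state $\psi$.

*Case 1: $G_{\mathbf r}\ge B$.* By (18), $B^5\le C_\varepsilon Q$. Applying (12) to each $x_a$ with $\delta=Q$, and using $x_a\le Q$, gives

$$K_+\le C_\varepsilon\Gamma(Q)\le C_\varepsilon\Gamma(B^5).$$

*Case 2: $G_{\mathbf r}<B$.* Now $y_a>B$ for all $a\ge1$, by (17). We use the Marcus–Lopes inequality [19]: $e_{r+1}/e_r$ is concave on positive definite matrices. By continuity, it is also concave on the positive semidefinite matrices with $e_r>0$. Thus $(x_a/y_a)''\le0$, which means

$$x_a''\le2x_a'\frac{y_a'}{y_a}+x_a\Bigl(\frac{y_a''}{y_a}-2\Bigl(\frac{y_a'}{y_a}\Bigr)^2\Bigr).$$

By (12) with $\delta=B$, we have $(y_a'/y_a)^2+|y_a''/y_a|\le C\Gamma(B)$. Hence

$$\frac{\max(x_a'',0)}Q\le C\sqrt{J\,\Gamma(B)}+C\Gamma(B)\qquad(a\ge1). \tag{20}$$

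For the remaining term, (12) applied to $B$ and to $G$ gives

$$|x_0''|\le Cx_0\bigl(\Gamma(B)+\Gamma(G)\bigr).$$

Take $r=r_b$. For $i\le r$ we have $B<y_b\le C\lambda_i$, so the terms of $\Gamma(G)$ with $i,j\le r$ sum to at most $C\Gamma(B)$. The other terms sum to at most $\Delta/G^2$. Using $x_0\le Q$, $B<y_b$, (16) and (10), we obtain

$$\frac{|x_0''|}Q\le C\Gamma(B)+C\varepsilon\frac{y_b^3\Delta}Q\le C\Gamma(B)+C\varepsilon(J+K). \tag{21}$$

Add (20) and (21), and use $2\sqrt{J\Gamma(B)}\le\varepsilon J+\Gamma(B)/\varepsilon$. This gives $K_+\le C\varepsilon(J+K)+C_\varepsilon\Gamma(B)$, so (19) holds for small $\varepsilon$. ∎

### A.3 Density

We regularize by an inf-convolution followed by a mollification, which are standard tools for viscosity solutions [20]. The additional work is to repair the resulting error uniformly, including at states with singular marginals.

**Step 1: reduction to a convex function.** Extend $f$ to $\mathcal H$ by $f(z\psi)=|z|^2f(\psi)$. Then (2) reads $\sum_\mu f(A_\mu\phi)\le f(\phi)$. For $\kappa>0$, let

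$$u(\psi):=\min_{\phi\in\mathcal H}\bigl(f(\phi)+\kappa\|\psi-\phi\|^2\bigr).$$

If $\phi$ is a minimizer for $\psi$, then using $A_\mu\phi$ as a trial vector for $A_\mu\psi$ shows that $\sum_\mu u(A_\mu\psi)\le u(\psi)$. For $\psi\in\mathcal S$ we have $\|\psi-\phi\|^2\le\max_{\mathcal S}f/\kappa$. Hence $u\to f$ uniformly on $\mathcal S$ as $\kappa\to\infty$.

Fix $\kappa$, and let $v(\psi):=\|\psi\|^2-u(\psi)/\kappa$. This is a maximum of real affine functions, so it is convex. It is LU-invariant and homogeneous of degree two, and

$$0\le v(\psi)\le\|\psi\|^2,\qquad\sum_\mu v(A_\mu\psi)\ge v(\psi). \tag{22}$$

By convexity, its differential satisfies $\|\mathrm dv(\phi)\|\le C\|\phi\|$ almost everywhere. Since $u=\kappa(1-v)$ on $\mathcal S$, our task is to approximate $-v$ by polynomial monotones.

**Step 2: smoothing.** For $0<h<1/2$, let

$$v_h(\psi):=\int v(\phi)\gamma(\phi-\psi)\,\mathrm d\phi,\qquad\gamma(z):=(\pi h^2)^{-D}e^{-\|z\|^2/h^2}.$$

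In the rest of this subsection $C$ is independent of $h$. We have $|v_h-v|\le Ch$ on $\mathcal S$, and we claim that for every probe

$$v_h''\ge-C\sqrt h\,\|H\|^2. \tag{23}$$

We may take $\|H\|=1$. For a smooth function $g$ on $\mathcal H$, the chain rule gives

$$4g''=\mathrm d^2g[H\psi]-\mathrm dg[H^2\psi],$$

where $\mathrm d^2g[\,\cdot\,]$ is the real Hessian, viewed as a quadratic form. By (22), for every $\phi\in\mathcal H$,

$$v\bigl((I+tH)^{1/2}\phi\bigr)+v\bigl((I-tH)^{1/2}\phi\bigr)-2v(\phi)\ge0.$$

Dividing by $t^2$ and letting $t\to0$ in the sense of distributions gives

$$\mathrm d^2v[H\phi]\ge\mathrm dv[H^2\phi].$$

Since $v$ is convex, $\mathrm d^2v$ is a positive semidefinite matrix-valued measure, so this is an inequality between measures. They have polynomial growth and can be integrated against $\gamma$.

Every positive semidefinite form $q$ satisfies $q[z]\ge(1-\theta)q[z_0]-\theta^{-1}q[z-z_0]$ for $0<\theta<1$. Taking $z=H\psi$ and $z_0=H\phi$, we get

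$$4v_h''\ge\int\gamma(\phi-\psi)\,\mathrm dv(\phi)\bigl[(1-\theta)H^2\phi-H^2\psi\bigr]\mathrm d\phi-\frac1\theta\int\gamma(\phi-\psi)\|\phi-\psi\|^2\operatorname{tr}\mathrm d^2v.$$

The first integral has absolute value at most $C(\theta+h)$. In the second we integrate by parts once. Since

$$\bigl\|\nabla\bigl(\gamma(z)\|z\|^2\bigr)\bigr\|\le2\gamma(z)\bigl(\|z\|+\|z\|^3/h^2\bigr),$$

that integral is at most $Ch$. The choice $\theta=\sqrt h$ proves (23).

**Step 3: replacing $\|H\|^2$ by $\Gamma$.** Put $\nu:=h^{-2}$, and let $\xi$ be a standard complex Gaussian vector in $\mathcal H$. For $\psi\in\mathcal S$, expanding the Gaussian kernel and using the phase invariance of $v$ gives

$$v_h(\psi)=\sum_{k\ge0}\frac{e^{-\nu}\nu^k}{k!}\langle\psi^{\otimes k}|\Pi_k|\psi^{\otimes k}\rangle,\qquad\Pi_k:=\frac{\mathbb E\bigl[v(\xi)\,|\xi\rangle\langle\xi|^{\otimes k}\bigr]}{\nu\,k!}. \tag{24}$$

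The operators $\Pi_k$ are LU-invariant. Moreover, $\mathbb E[\|\xi\|^2|\xi\rangle\langle\xi|^{\otimes k}]$ is $(k+D)k!$ times the symmetric projector, so (22) gives $0\le\Pi_k\le(k+D)/\nu$.

Applying (11) to each term, we can write $v_h(\psi)=\Psi(\sigma)$, with a power series $\Psi$ depending on $b$. On density operators, the third derivatives of $\Psi$ are bounded by

$$C\sum_k\frac{e^{-\nu}\nu^k}{k!}\,k^3\,\frac{k+D}{\nu}\le C\nu^3.$$

Along a probe, $v_h''=\mathrm d^2\Psi(\sigma)[Z]$.

Let $\delta:=h^7$, and let $s$ be the rank of $\rho_b$. Define $\tilde\psi$ to have the same Schmidt vectors as $\psi$, with weights

$$\tilde\lambda_i:=\frac{\lambda_i+\delta}{1+s\delta}\qquad(i\le s).$$

Put $\tilde H_{ij}:=Y_{ij}/(\tilde\lambda_i\tilde\lambda_j)^{1/2}$ for $i,j\le s$, and zero otherwise. Since $\operatorname{tr}Y=0$, this defines a probe. It has the same $Z$ as the original one, and it satisfies $\|\tilde H\|^2\le C\Gamma(\delta)$ and $\|\tilde\sigma-\sigma\|\le C\delta$.

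We apply (23) to this probe and then move from $\tilde\sigma$ back to $\sigma$. With (10), this gives

$$v_h''\ge-C\sqrt h\,\Gamma(\delta)-C\nu^3\delta\|Y\|^2\ge-C_0\sqrt h\,\Gamma(\delta), \tag{25}$$

with a constant $C_0$ independent of $h$.

**Step 4: correction and truncation.** The function $L:=\sum_a\log\det(\rho_a+\delta I)$ satisfies $|L|\le C\log(1/h)$. It also satisfies $L''\le-\Gamma(\delta)$, because the term $a=b$ contributes exactly $-\Gamma(\delta)$ and the other terms are concave. Hence

$$g:=-v_h+(C_0+1)\sqrt h\,L$$

tends uniformly to $-v$ as $h\to0$. By (25) and (10), it satisfies $g''\le-\sqrt h\,\|Y\|^2/4$.

Now fix $h$. Truncate after $n$ terms both the series (24) and the series

$$\log\det(\rho_a+\delta I)=d_a\log(1+\delta)-\sum_{k\ge1}\frac{\operatorname{tr}\bigl((I-\rho_a)^k\bigr)}{k(1+\delta)^k}.$$

The second derivative of the $k$-th term is bounded by $Ck^2\|Y\|^2$ times $e^{-\nu}\nu^{k-1}(k+D)/k!$ in the first series, and times $(1+\delta)^{-k}$ in the second. These bounds are summable. So the truncations $g_n$ converge uniformly to $g$, and $g_n''\le0$ for all probes once $n$ is large.

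After adding a small constant, $\kappa(1+g_n)$ is a strictly positive LU-invariant polynomial, as close to $f$ as desired. It is a monotone by (8).

Finally, on $\mathcal S$ it agrees with a bihomogeneous polynomial. Quillen's theorem [21] states that a bihomogeneous polynomial positive on the sphere becomes a sum of squared moduli of holomorphic polynomials after multiplication by a power of $\|\psi\|^2$. This gives the form (3) with $\Pi\ge0$, and averaging $\Pi$ over LU shows that our polynomial belongs to $\mathcal P$. ∎

### A.4 Entanglement ordering

It suffices to prove the second statement, since $f_i=0$ is allowed. Fix $\varepsilon>0$ and put $\eta:=\varepsilon/(2m+2)$. Let $n_i$ be the number of indices $j$ with $X_j\supseteq X_i$.

By (ii), there are monotones $R_i\in\mathcal P$ with $|R_i-f_i-\eta n_i|<\eta/2$. Then $0<R_i-f_i<\varepsilon/2$. If $X_i\subsetneq X_j$, then $n_i\ge n_j+1$, so $R_j<R_i$.

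By (i), there are polynomial measures $F_l\le1$ with zero sets $X_l$. For rational $0<\theta<1/m$, let

$$E_i:=R_i^{1-m\theta}\prod_{l:\,X_l\subseteq X_i}F_l^{\theta}.$$

The exponents are positive and sum to at most one, so $E_i$ is a monotone. It is a rational power of an element of $\mathcal P$, and its zero set is $X_i$.

If $X_i\subseteq X_j$, then $R_j\le R_i$ and the product in $E_j$ contains all the factors of that in $E_i$, so $E_j\le E_i$. The converse in (6) follows by comparing zero sets.

For small $\theta$ we have $E_i\le R_i^{1-m\theta}<f_i+\varepsilon$. The compact set $\{f_i\ge\varepsilon/2\}$ is disjoint from $X_i$, so on it $E_i\to R_i$ uniformly as $\theta\to0$. Outside this set, $E_i\ge0>f_i-\varepsilon$. Hence $|E_i-f_i|<\varepsilon$ for small $\theta$. ∎

### A.5 Completeness

Every polynomial measure satisfies

$$E(\psi)\ge p_\varepsilon(\psi\to\phi)\min_{\chi\in\mathcal S,\ \|\chi-\phi\|\le\varepsilon}E(\chi).$$

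Letting $\varepsilon\to0$ proves "$\le$" in (7).

For the other direction we use a continuous version of Vidal's observation [12] that the optimal success probability is itself a monotone. Let $w(\chi):=\max(0,1-\|\chi-\phi\|/\varepsilon)$ on $\mathcal S$, and extend it by $w(s\chi)=s^2w(\chi)$ for $s\ge0$. Define

$$f(\chi):=\sup\sum_\mu w(M_\mu\chi),$$

where the supremum is over protocols and the $M_\mu$ are the Kraus operators of their branches. Since protocols can be concatenated, $f$ is a monotone.

The function $w$ is Lipschitz on the unit ball, so by homogeneity

$$|w(\chi)-w(\chi')|\le C_\varepsilon\|\chi-\chi'\|\bigl(\|\chi\|+\|\chi'\|\bigr).$$

The Cauchy–Schwarz inequality and $\sum_\mu M_\mu^\dagger M_\mu=I$ then show that $f$ is Lipschitz on $\mathcal S$. We also have $f(\phi)=1$ and $f(\psi)\le p_\varepsilon(\psi\to\phi)$. By (ii), the infimum in (7) is at most $p_\varepsilon(\psi\to\phi)$ for every $\varepsilon$, which proves (7).

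Suppose now that $\psi$ and $\phi$ are SLOCC-equivalent. All outputs then lie in the closure of the LGL-orbit of $\phi$. An orbit of an algebraic group is open in its closure, and the map from the group onto the orbit is open. Hence every output within distance $\varepsilon$ of $\phi$ has the form $\bigotimes_aA_a\phi$, with $A_a\to I$ uniformly as $\varepsilon\to0$.

The local filters $A_a^{-1}/\|A_a^{-1}\|_{\rm op}$ convert such an output exactly into $\phi$, with probability $\prod_a\|A_a^{-1}\|_{\rm op}^{-2}\to1$. So (4) equals the supremum of the exact conversion probabilities. ∎

### A.6 Explicit measures and optimal exponents

**(a)** Let $P:=G\prod_a(\det\rho_a)^{k^2}$, and consider a probe with $P(\psi)>0$. Put $M_a:=\rho_a^{-1/2}Y_a\rho_a^{-1/2}$, so that $M_b=H$. By (13),

$$\frac{P'}P=\frac{G'}G+k^2\sum_a\operatorname{tr}M_a,\qquad\Lambda(P)\ge\Bigl(\frac{G'}G\Bigr)^2+k\sum_a\|M_a\|^2.$$

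The Cauchy–Schwarz inequality gives $(P'/P)^2\le(1+k^3\sum_ad_a)\Lambda(P)$. The claim follows from (8) and (9).

**(b)** We may assume $F\ne0$. Then $k$ is odd, since $F$ commutes with $-I$. For $A$ acting on one qubit, $F(A\psi)=(\det A)^{(k-1)/2}AF(\psi)$.

Up to scaling, a probe has $H=\Sigma-rI$, where $\Sigma$ has eigenvalues $\pm1$ and $r=\langle\psi|\Sigma|\psi\rangle\in[-1,1]$. Let $G:=\|F\|^2$, and let $s$ be the expectation of $\Sigma$ in the normalized vector $F(\psi)/\|F(\psi)\|$. Then

$$G(\psi_t)=G(\psi)\bigl((1-tr)^2-t^2\bigr)^{(k-1)/2}\bigl(1+t(s-r)\bigr),$$

and therefore

$$G'/G=(s-r)-(k-1)r,\qquad\Lambda(G)=(s-r)^2+(k-1)(1+r^2). \tag{26}$$

By the Cauchy–Schwarz inequality and $2r^2\le1+r^2$,

$$(G'/G)^2\le\frac{k+1}2\bigl((s-r)^2+2(k-1)r^2\bigr)\le\frac{k+1}2\Lambda(G).$$

So $G^{2/(k+1)}$ is a monotone, by (8) and (9).

**(c)** By (b), $\omega^\alpha$ is a monotone for $0<\alpha\le1$. For the converse, take

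$$\psi=\sqrt{1-2\varepsilon}\,|100\rangle+\sqrt\varepsilon\,\bigl(|010\rangle+|001\rangle\bigr),$$

for which $T(\psi)$ is a nonzero multiple of $|000\rangle$. With $\Sigma=|0\rangle\langle0|-|1\rangle\langle1|$ on the first qubit, we have $s=1$ and $r=4\varepsilon-1$. As $\varepsilon\to0$, (26) gives $(G'/G)^2\to16$ and $\Lambda(G)\to8$. By (8) and (9), $G^{\alpha/2}$ can be a monotone only if $\alpha\le1$.

For the inequality $\tau^{2/3}\le\omega$ we may assume $\tau>0$. Then $\psi=u+w$, where $u=A|000\rangle$ and $w=A|111\rangle$ for some $A\in\mathrm{LGL}$ [2]. Let $s_a<1$ be the modulus of the overlap of the normalized $a$-th factors of $u$ and $w$, and put

$$s:=(s_1s_2s_3)^{1/3},\qquad q:=2\|u\|\|w\|,\qquad z:=\|u-w\|^2.$$

The vector $|000\rangle+|111\rangle$ has $\tau=4$, and $T$ maps it to $|000\rangle-|111\rangle$. So (5) gives

$$\omega^2=\tau z,\qquad\tau=q^2\prod_a(1-s_a^2)\le q^2(1-s^2)^3,$$

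where we used the inequality of the arithmetic and geometric means twice. It remains to show that $z^3\ge\tau$.

Since $|\langle u|w\rangle|=qs^3/2$, we have $z\ge q(1-s^3)$. Normalization then gives

$$1\le z+2qs^3\le z\,\frac{1+s^3}{1-s^3}.$$

Using the first bound twice and the second once,

$$z^3\ge q^2\frac{(1-s^3)^3}{1+s^3}\ge q^2(1-s^2)^3\ge\tau.$$

The middle step holds because $\bigl(\frac{1-s^3}{1-s^2}\bigr)^3\ge(1+s^2/2)^3\ge1+s^3$.

Finally, take $\|u\|=\|w\|$, $\langle u|w\rangle>0$ and $s_a=s\to1$. Then $\tau$ is of order $(1-s)^3$ and $\omega$ is of order $(1-s)^2$, so no exponent below $2/3$ is possible. ∎
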